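\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\renewcommand{\setminus}{\smallsetminus}

\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\CC{{\mathbb C}}
\def\R{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\OO{\mathcal{O}}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Okounkov simplices via Noether normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Anderson, K\"uronya and Lozovanu that every finitely generated big divisor has a rational simplex among its Okounkov bodies. The simplex is read off from the norms of sections under a Noether normalization of the section ring. The argument needs no reduction to the ample case, and uses nothing about Okounkov bodies beyond their definition.
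\end{abstract}

\maketitle

Let $L$ be a big Cartier divisor on an irreducible complex projective variety $X$ of dimension $n\geq 1$, and write $R=\bigoplus_{m\geq 0}R_m$, with $R_m=H^0(X,mL)$, for its section ring. A flag $X=Y_0\supset Y_1\supset\cdots\supset Y_n=\{x\}$ of irreducible subvarieties, with $\dim Y_i=n-i$, is \emph{admissible} if all its members are smooth at $x$. Each such flag determines a convex body $\Delta_{Y_\bullet}(L)\subseteq\R^n$, the \emph{Okounkov body} of $L$ \cite{KK12,LM09}. Its shape varies with the flag, and need not be polyhedral. Anderson, K\"uronya and Lozovanu proved that if $X$ is normal and $R$ is finitely generated, then some flag makes it a rational simplex \cite[Theorem~1]{AKL14}.

The purpose of this note is to give a direct proof of their theorem. For a positive integer $d$, let
\[
 \Sigma_d=\{\,a\in\R_{\geq 0}^n \mid d(a_1+\cdots+a_{n-1})+a_n\leq d\,\}.
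\]
This is the simplex with vertices $0,e_1,\ldots,e_{n-1},de_n$, and its volume is $d/n!$.

\begin{thm}\label{thm:main}
Suppose that the section ring of the big divisor $L$ is finitely generated. Then $\Delta_{Y_\bullet}(L)=\frac1p\Sigma_d$ for some admissible flag $Y_\bullet$ on $X$ and some positive integers $p$ and $d$.
\end{thm}

\noindent
Normality plays no role here; that it can be dropped also follows from work of Merz \cite[\S3.4]{M18}, which builds on \cite{AKL14}.

The original proof has three stages. Ample divisors are treated by a slicing theorem for Okounkov bodies, globally generated ones by a limit in the global Okounkov cone, and the general case by a birational modification of $X$. Short proofs of the first stage are known. Sepp\"anen \cite[Theorem~3.3]{S16} bounds the body from outside by dividing and restricting a section along the flag, and from inside by lifting sections from a curve with Serre vanishing. Kaveh \cite[Theorem~11.1]{K19} keeps the inner bound and Ito \cite[Example~3.1]{I26} the outer one, and both conclude with the volume theorem for Okounkov bodies.

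Our proof treats all finitely generated big divisors at once. The section ring is an integral extension of a polynomial ring, of some degree $d$. The norm of a section of degree $m$ is then a polynomial of degree at most $dm$, and the inequality defining $\Sigma_d$ comes from applying this bound to its first monomial. The same number $d$ shows that there are enough sections to fill $\Sigma_d$. No birational model, induction on dimension, intersection theory, vanishing theorem or volume theorem is involved. Khovanskii, as reported in \cite{AKL14}, likened the theorem to a statement about Newton polyhedra of polynomials; the norm gives a concrete passage from sections to polynomials.

It is convenient to describe the Okounkov body in coordinates. For a nonzero power series $f\in\CC[[t_1,\ldots,t_n]]$, let $\nu(f)\in\NN^n$ be the lexicographically smallest exponent occurring in $f$, so that $\nu(fg)=\nu(f)+\nu(g)$. Local coordinates $t_1,\ldots,t_n\in\OO_{X,x}$ at a smooth point $x$ define an admissible flag, with $Y_i=\{t_1=\cdots=t_i=0\}$ near $x$. The successive orders of vanishing of a section $s$ along this flag \cite[\S1.1]{LM09} form the vector $\nu(s)=\nu(f)$, where $f$ is the Taylor series of $s$ in any local trivialization. Setting $\Gamma_m=\nu(R_m\setminus\{0\})$, one has by definition
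\[
 \Delta_{Y_\bullet}(L)=\overline{\mathrm{Conv}}\Big(\bigcup_{m\geq 1}\tfrac1m\Gamma_m\Big).
\]
The identity $\nu(s^p)=p\,\nu(s)$ gives $\Delta_{Y_\bullet}(pL)=p\,\Delta_{Y_\bullet}(L)$, so we are free to replace $L$ by a multiple.

\bigskip

To choose the flag, we use generic smoothness and three other textbook facts.
\begin{itemize}
\item \emph{Noether normalization} \cite[Theorem~1.5.17]{BH98}: a finitely generated $\NN$-graded algebra with degree zero part $\CC$ is integral over a subalgebra generated by algebraically independent homogeneous elements of positive degree.
\item \emph{Kodaira's lemma} \cite[Corollary~2.2.7]{PAG}: some multiple of a big divisor is linearly equivalent to a very ample divisor plus an effective one.
\item \emph{Bertini's theorem} \cite[Theorem~3.3.1]{PAG}: under a dominant morphism from an irreducible variety to $\CC^n$, the preimage of a general line is irreducible.
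\end{itemize}

Let $P=\CC[s_0,\ldots,s_k]\subseteq R$ be a Noether normalization. Replacing the $s_i$ by powers, we may give them a common degree $p$. Replacing $L$ by $pL$, we may then assume that all $s_i$ lie in $R_1$; the ring $R$ is still integral over $P$. Put
\[
 t_i=s_i/s_0,\qquad F=\CC(t_1,\ldots,t_k)\ \subseteq\ K=\CC(X).
\]
Writing each $s\in R_m$ as $(s/s_0^m)\,s_0^m$, we regard $P$ and $R$ as graded subrings of the polynomial rings $F[s_0]$ and $K[s_0]$. By Kodaira's lemma, every element of $K$ is a ratio of two sections of the same degree. Hence the fraction fields of $P$ and $R$ are $F(s_0)$ and $K(s_0)$. The second is algebraic over the first, so $k=n$, and
\[
 d=[K:F]
\]
is finite.

Let $X^\circ$ be the set of smooth points of $X$ where $s_0\neq 0$. The morphism $(t_1,\ldots,t_n)\colon X^\circ\to\CC^n$ is dominant of degree $d$, so over a nonempty Zariski open set $B\subseteq\CC^n$ it restricts to a finite \'etale cover $\pi\colon U\to B$ with $d$ sheets. By Bertini's theorem, there is a line $\ell$ meeting $B$ such that the smooth curve $C=\pi^{-1}(\ell)$ is irreducible. After an affine change of the $t_i$, which leaves $s_0$ and $P$ unchanged, we may assume that $\ell$ is the $t_n$-axis and that $0\in B$. The $d$ points $x_1,\ldots,x_d$ over $0$ all lie on $C$, and $t_1,\ldots,t_n$ are local coordinates at each of them. Let $Y_\bullet$ be the flag that these coordinates define at $x_1$.

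The heart of the proof is the following estimate.

\begin{lem}\label{lem:norm}
We have $\Gamma_m\subseteq m\Sigma_d$ for all $m\geq 1$.
\end{lem}

\begin{proof}
Let $s\in R_m$ be nonzero. The function $f=s/s_0^m$ is regular on $U$; let $f_j\in\CC[[t_1,\ldots,t_n]]$ be its Taylor series at $x_j$, and write $\nu(s)=\nu(f_1)=(a_1,\ldots,a_n)$.

First, \emph{the product $g=f_1\cdots f_d$ is a polynomial of degree at most $dm$.} Indeed, $g(t)=\prod_{\pi(y)=t}f(y)$ is the norm of $f$ from $K$ to $F$, so $g\,s_0^{dm}$ is the norm of $s=fs_0^m$ from $K(s_0)$ to $F(s_0)$. Since $s$ is integral over $P$ and $P$ is integrally closed, this norm lies in $P$. Thus $g\,s_0^{dm}$ is a form of degree $dm$ in $s_0,\ldots,s_n$.

Second, \emph{the first $n-1$ entries of $\nu(f_j)$ do not depend on $j$.} To see this, expand
\[
 f_j=\sum_{\alpha\in\NN^{n-1}} t_1^{\alpha_1}\cdots t_{n-1}^{\alpha_{n-1}}\,f_{j,\alpha}(t_n).
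\]
The entries in question form the smallest $\alpha$ with $f_{j,\alpha}\neq 0$. As $\pi$ is \'etale, the partial derivative $\partial^\alpha f$ with respect to $t_1,\ldots,t_{n-1}$ is a regular function on $U$, and $\alpha!\,f_{j,\alpha}$ is the Taylor series of $(\partial^\alpha f)|_C$ at $x_j$. As $C$ is irreducible, this series is zero exactly when $\partial^\alpha f$ vanishes on all of $C$, a condition independent of $j$.

It follows that $\nu(g)=\sum_j\nu(f_j)=(da_1,\ldots,da_{n-1},b)$ for some $b\geq a_n$. This is the exponent of a monomial of $g$, and therefore
\[
 d(a_1+\cdots+a_{n-1})+a_n\ \leq\ \deg g\ \leq\ dm. \qedhere
\]
\end{proof}

What remains is a count.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With $L$ rescaled as above, we must show that $\Delta_{Y_\bullet}(L)=\Sigma_d$. Write a basis of $K$ over $F$ with a common denominator, as $u_1/u,\ldots,u_d/u$ with $u,u_1,\ldots,u_d\in R_c$. For $m\geq c$ the sum $P_{m-c}u_1+\cdots+P_{m-c}u_d\subseteq R_m$ is direct, as one sees on dividing by $s_0^{m-c}u$. Moreover, the linear map $R_m\to\CC^{\Gamma_m}$ that records the Taylor coefficients with exponents in $\Gamma_m$ is injective, since a nonzero section $s$ has a nonzero coefficient at $\nu(s)$. Hence
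\[
 \#\Gamma_m\ \geq\ \dim R_m\ \geq\ d\binom{m-c+n}{n}.
\]

By Lemma~\ref{lem:norm}, $\Delta_{Y_\bullet}(L)$ is a closed subset of $\Sigma_d$. If it were a proper subset, it would miss a ball $Q\subseteq\Sigma_d$ of positive radius. Then $\Gamma_m$ and $mQ\cap\ZZ^n$ would be disjoint subsets of $m\Sigma_d\cap\ZZ^n$, so that
\[
 d\binom{m-c+n}{n}+\#(mQ\cap\ZZ^n)\ \leq\ \#(m\Sigma_d\cap\ZZ^n).
\]
Dividing by $m^n$ and letting $m\to\infty$ gives $d/n!+\vol(Q)\leq d/n!$, which is absurd.
\end{proof}

\begin{rmk}
The idea of cutting out the flag by sections of a multiple of $L$, and the simplex $\Sigma_d$ itself, come from \cite{AKL14,S16}. The plan of proving one inclusion and then comparing sizes is that of \cite{K19,I26}, and Ito's argument is the closest to ours. The comparison of $\#\Gamma_m$ with $\dim R_m$ is standard \cite[\S1]{LM09}. What we have not seen elsewhere is the use of the norm, and with it the definition of $d$ as the degree of a field extension. This allows the proof to take place on the open set $U$, so that the base locus of $L$ and the singularities of $X$ and of the $Y_i$ never need attention.
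\end{rmk}

The irreducibility of $C$, which was used just once, cannot be omitted.

\begin{eg}
Take $L=\OO(2)$ on $\PP^2$, with affine coordinates $y,z$, and let $s_0$ be the square of the equation of the line at infinity. The functions $t_1=y^2+z^2-2$ and $t_2=z^2-1$ come from a Noether normalization with $d=4$, and the points over the origin are $(\pm1,\pm1)$. The conic $\{t_1=0\}$ is irreducible, so the Okounkov body is $\Sigma_4$, as in the Veronese example of \cite{AKL14}. If instead $t_1=y^2-1$, then $\{t_1=0\}$ is a pair of lines. The function $f=(y-1)^2$ now has value $(2,0)$ at the points $(1,\pm1)$ and value $(0,0)$ at the points $(-1,\pm1)$. The body of the flag at $(1,1)$ thus contains the point $(2,0)\notin\Sigma_4$.
\end{eg}

\bigskip

Finally, the same proof applies to graded linear series, whose Okounkov bodies are defined by replacing $R$ with a graded subalgebra. Merz \cite[\S3.4]{M18} proved the next statement for birational series and left the other case open; compare \cite[Theorem~5.3]{CPW16} for complete series of divisors that need not be big.

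\begin{prop}
Let $L$ be any Cartier divisor on $X$, and let $S\neq\CC$ be a finitely generated graded subalgebra of its section ring. Then $\Delta_{Y_\bullet}(S)$ is a rational simplex, of dimension $\dim S-1$, for some admissible flag $Y_\bullet$.
\end{prop}

\begin{proof}
After passing to a Veronese subalgebra, we may assume that $S$ has a Noether normalization $\CC[s_0,\ldots,s_k]$ with all $s_i\in S_1$, where $k=\dim S-1$. The functions $s/s_0^m$, for $m\geq0$ and $s\in S_m$, form a finitely generated algebra $A$, which defines a dominant morphism $\varphi\colon X^\circ\to\Spec A$. By generic smoothness, $\varphi$ restricts to a smooth surjection $V\to V'$ between nonempty smooth open subsets. If $k=0$, then $A=\CC$, and any admissible flag through a point of $V$ gives the body $\{0\}$.

If $k\geq1$, repeat the proof of Theorem~\ref{thm:main} with $S$, $V'$, $\CC(V')$ and $k$ in place of $R$, $X^\circ$, $K$ and $n$. Bigness was used there only to write every rational function as a ratio of sections, and on $V'$ this is possible by construction. We obtain local coordinates $t_1,\ldots,t_k$ at a point $x_1\in V'$, for which the vectors $\nu(s/s_0^m)/m$ have closed convex hull $\Sigma_d\subseteq\R^k$. Choose $x\in V$ over $x_1$. Since $\varphi$ is smooth at $x$, the functions $t_1,\ldots,t_k$ extend to local coordinates $t_1,\ldots,t_n$ there, and each element of $A$ has the same Taylor series at $x$ as at $x_1$. The flag defined by these coordinates has $\Delta_{Y_\bullet}(S)=\Sigma_d\times\{0\}$.
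\end{proof}

\end{document}
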